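\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\rel}[1]{\mapsto_{#1}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\Exch}[2]{\mathrm{Exch}^\times(2^{#1},2^{#2})}
\newcommand{\type}[2]{{\langle#1:#2\rangle}}
\newcommand{\totaltype}[2]{{|#1:#2|}}

\title{Lax composition of matroids, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Purbhoo's theorem that the lax composition of
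two matroids is a matroid of a definite type, that lax composition is
associative, and that types are additive. We glue the matroids along
one pair of points at a time, and a single basis exchange shows that
the order does not matter. The proof starts from the exchange axiom and
quotes no other result. It also yields the structure theorem for lax
composition.
\end{abstract}

\section{Introduction}

\subsection{Matroids}

We describe matroids by their bases. All sets are finite. We write
$I-u$ and $I+v$ for the removal and insertion of a point, $\symdif$ for
symmetric difference, and $\overline X$ for the complement of $X$ in
its ambient set.

\begin{definition}
A \defn{matroid} on $E$ is a non-empty family $\alpha \subseteq 2^E$,
whose members are called \defn{bases}, obeying the \defn{exchange
axiom}: given $I,J \in \alpha$ and $u \in I \setminus J$, some
$v \in J \setminus I$ satisfies $I-u+v \in \alpha$.
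\end{definition}

If $\alpha$ and $\beta$ are matroids on disjoint sets, then
$\alpha \otimes \beta := \{I \sqcup J \mid I \in \alpha,\ J \in \beta\}$
is a matroid, since each exchange can be made within one factor.
The only other facts we need are the following standard ones.

\begin{lemma}
\label{lem:basic}
Let $I,J$ be bases of a matroid $\alpha$. Then $|I|=|J|$, and for each
$u \in I \symdif J$ there is $v \in I \symdif J$, $v \neq u$, with
$I \symdif \{u,v\} \in \alpha$.
\end{lemma}

\begin{proof}
Starting from $J$, the axiom lets us trade the points of $J \setminus I$,
one by one, for points of $I \setminus J$. Trading all of them gives
$|J| \leq |I|$, so $|I|=|J|$ by symmetry. If $u \in J \setminus I$,
trading all except $u$ gives a basis $I+u-v$ with $v \in I \setminus J$.
The case $u \in I \setminus J$ is the axiom itself.
\end{proof}

\subsection{Composition}

A matroid on $A \sqcup B$ can be read as a relation between subsets of
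$A$ and subsets of $B$. Kung \cite{Kung} and Schrijver \cite{Schrijver}
showed that, when $A$ is a basis, such relations are closed under
composition. For general matroids the composite may be empty.
Purbhoo \cite{Purbhoo} remedied this with \emph{lax composition}, in
which the two relations need only agree as closely as possible on the
middle set. His main theorem (Theorem~\ref{thm:main} below) says that
this operation is associative, and that the discrepancy is measured by
a pair of integers, the \emph{type}, which is additive. The proof
\cite[\S\S9--10]{Purbhoo} has two parts. Types are constructed by means
of dominant morphisms and general lifts. Associativity is then proved
by induction, through a case analysis of the types $(1,0)$, $(0,1)$ and
$(1,1)$.

A shorter route is available if one assumes the matroid union theorem.
Theja and Narayanan \cite{TN} defined the \emph{linking} of two matroids
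by forming their union and contracting the common points, and observed
that it is associative when no point occurs in more than two factors;
see also \cite[\S4]{Narayanan}. Crowley et al.\
\cite[Proposition 2.6]{Crowley} prove the corresponding statement for
the dual construction. Linking is in fact the same operation as lax
composition (Remark~\ref{rmk:union}). On this route the difficulty is
carried by the union theorem, together with the rules for how unions
interact with contraction.

Our proof needs no unions, minors, rank functions or independent sets.
We regard a lax composition as a single matroid in which some pairs of
points have been glued. Two exchanges show that gluing one pair gives a
matroid. One more shows that any chosen pair can be glued first.
Associativity follows, because the two bracketings glue the same pairs
in different orders. Types play no part in this argument: they are
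recovered at the end, from the fact that all bases have the same size.

Several ingredients have precedents. Identifying one pair of points at
a time is a known way to prove closure theorems. It is used for
aggregation by Kobayashi, Murota and Tanaka \cite{KMT}, and for unions
by Guo and Schleis \cite{GS}, who follow Lawrence and Weinberg
\cite{LW}. Purbhoo also factors a composition into one-point steps
\cite[\S7]{Purbhoo}, but as an application of his main theorem; we
reverse that implication. Lemma~\ref{lem:one} is essentially the
one-point case of closure under composition
\cite{Kung, Schrijver, BC, Purbhoo}. Lemma~\ref{lem:first} is in the
spirit of Lov\'asz's theorem that nested boxes have a common nearest
point in a jump system \cite{Lovasz}. Our contribution is to show that
these two elementary steps suffice for the whole theorem.

\subsection{Outline}

Section~\ref{sec:lax} recalls lax composition and states the main
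theorem. Section~\ref{sec:gluing} contains the exchange arguments, and
Section~\ref{sec:assoc} deduces the theorem from them.
Section~\ref{sec:structure}, which is not needed for the main theorem,
derives the structure theorem of \cite{Purbhoo}.

\section{Lax composition}
\label{sec:lax}

The definitions in this section come from \cite{Purbhoo}. Compositions
are read from left to right, and $\circ$ is ordinary composition of
relations.

\begin{definition}
For a relation $\lambda \subseteq 2^A \times 2^B$, write
$X \rel\lambda Y$ if $(X,Y) \in \lambda$, and put
\[
  \alpha_\lambda := \{\overline X \sqcup Y \mid X \rel\lambda Y\}
  \subseteq 2^{A \sqcup B} \,.
\]
Let $\Exch AB$ be the set of relations $\lambda$ for which
$\alpha_\lambda$ is a matroid. For such a relation, $|Y|-|X|$ has the
same value for all $X \rel\lambda Y$, by Lemma~\ref{lem:basic}. This
value is the \defn{degree} $\deg(\lambda)$.
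\end{definition}

\begin{definition}
Let $\lambda \in \Exch AB$ and $\mu \in \Exch BC$. A \defn{chain} is a
quadruple $(X,Y',Y,Z)$ with $X \rel\lambda Y'$ and $Y \rel\mu Z$. Its
\defn{type} is the pair $(|Y \setminus Y'|,\, |Y' \setminus Y|)$.
\begin{itemize}
\item The \defn{total type} $\totaltype\lambda\mu$ is the least value of
$|Y \symdif Y'|$ over all chains. Chains attaining it are
\defn{minimal}.
\item The \defn{lax composition} $\lambda \bullet \mu$ relates $X$ to
$Z$ if and only if there is a minimal chain of the form $(X,Y',Y,Z)$.
\item If all minimal chains have the same type, we say that
$\lambda \bullet \mu$ has a \defn{definite type}, and denote this type
by $\type\lambda\mu$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[Theorem 6.4]{Purbhoo}}]
\label{thm:main}
Let $\lambda \in \Exch AB$, $\mu \in \Exch BC$ and $\nu \in \Exch CD$.
\begin{enumerate}[(i)]
\item $\lambda \bullet \mu$ belongs to $\Exch AC$ and has a definite type.
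\item $(\lambda \bullet \mu) \bullet \nu
  = \lambda \bullet (\mu \bullet \nu)$.
\item $\type\lambda\mu + \type{\lambda \bullet \mu}{\nu}
  = \type\mu\nu + \type{\lambda}{\mu \bullet \nu}$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:assoc}.

\begin{remark}
This theorem provides the composition laws of all three main categories
of \cite{Purbhoo}. Parts (i) and (ii) do so for $\bullet$. Adding (iii)
gives associativity of the weighted product
$x^ky^l \cdot (\lambda \bullet \mu)$, where $(k,l) = \type\lambda\mu$.
Finally, $\lambda \circ \mu$ equals $\lambda \bullet \mu$ if
$\totaltype\lambda\mu = 0$, and is empty otherwise. So (i) includes
closure under $\circ$ \cite[Theorem 2.15]{Purbhoo}, which we do not
assume.
\end{remark}

\section{Gluing}
\label{sec:gluing}

Throughout this section, $\alpha$ is a matroid on $E$.

\begin{definition}
A \defn{pairing} is a set $P$ of disjoint two-element subsets of $E$.
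Let $E_P$ be the set of points of $E$ lying in no pair of $P$. A set $I$
\defn{splits} a pair $p$ if $|I \cap p| = 1$. The \defn{defect} $d_P(I)$
is the number of pairs in $P$ that $I$ does not split. Put
\[
  d_P(\alpha) := \min_{I \in \alpha} d_P(I) \,,
\]
and call a basis \defn{$P$-optimal} if it attains this minimum. The
result of \defn{gluing} $P$ is the non-empty family
\[
  \alpha[P] := \{ I \cap E_P \mid I \in \alpha \text{ is $P$-optimal} \} \,.
\]
When $P = \{p\}$, we write $p$ in place of $P$.
\end{definition}

Thus the $p$-optimal bases are those that split $p$, unless there are
none, in which case every basis is $p$-optimal.

\begin{lemma}
\label{lem:one}
For any pair $p$, the family $\alpha[p]$ is a matroid.
\end{lemma}

\begin{proof}
Let $I,J$ be $p$-optimal, and let $u \in I \setminus J$, $u \notin p$.
Choose $v \in J \setminus I$ with $I' = I-u+v \in \alpha$. If
$v \notin p$, then $I'$ is $p$-optimal, and $I' \setminus p$ is the
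required exchange.

Otherwise write $p = \{v,w\}$. We have $w \in I$, for if not, $I'$ would
split $p$ while $I$ does not. So $I$ splits $p$, and hence so does $J$.
Therefore $w \in I' \setminus J$, and we can choose
$v' \in J \setminus I'$ with $I'' = I'-w+v' \in \alpha$. Here
$v' \notin p$ because $p \subseteq I'$, and $v' \notin I$ because
$v' \neq u$. Thus $I''$ splits $p$, and
$I'' \setminus p = (I \setminus p) - u + v'$ is the required exchange.
\end{proof}

The next lemma is the key step.

\begin{lemma}
\label{lem:first}
Let $P$ be a pairing and let $p \in P$. Every $P$-optimal basis $I$
agrees on $E_P$ with a basis that is both $P$-optimal and $p$-optimal.
\end{lemma}

\begin{proof}
We may assume that $I$ is not $p$-optimal. Then $I$ does not split $p$,
but some basis $J$ does. So $p$ contains exactly one point $u$ of
$I \symdif J$, and Lemma~\ref{lem:basic} gives a basis
$I' = I \symdif \{u,v\}$ with $v \notin p$. This basis splits $p$.

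The only other pair on which $I'$ can differ from $I$ is one containing
$v$. Hence $d_P(I') \leq d_P(I)$, and the inequality is strict if
$v \in E_P$. Since $I$ is $P$-optimal, it follows that $I'$ is
$P$-optimal and $v \notin E_P$. In particular $I'$ agrees with $I$ on
$E_P$.
\end{proof}

\begin{proposition}
\label{prop:gluing}
For any pairing $P$, the family $\alpha[P]$ is a matroid. If
$P = Q \sqcup R$, then
\begin{equation}
\label{eq:stages}
  \alpha[P] = \alpha[Q][R]
  \qquad\text{and}\qquad
  d_P(\alpha) = d_Q(\alpha) + d_R(\alpha[Q]) \,.
\end{equation}
\end{proposition}

\begin{proof}
First let $Q = \{p\}$. By Lemma~\ref{lem:first}, we obtain the same
$d_P(\alpha)$ and $\alpha[P]$ if we minimize over $p$-optimal bases only.
As $I$ runs over these, $I \setminus p$ runs over $\alpha[p]$, and
\[
  d_P(I) = d_p(\alpha) + d_R(I \setminus p) \,.
\]
This gives \eqref{eq:stages} for $Q = \{p\}$.

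By Lemma~\ref{lem:one}, $\alpha[p]$ is again a matroid, so we can repeat
the argument. Therefore gluing the pairs of $P$ one at a time, in any
order, produces a sequence of matroids ending in $\alpha[P]$, and the
minimum defects of the steps sum to $d_P(\alpha)$. The same holds for
$Q$ in $\alpha$, and for $R$ in $\alpha[Q]$. Choosing an order in which
$Q$ precedes $R$ gives \eqref{eq:stages} in general.
\end{proof}

\section{Types and associativity}
\label{sec:assoc}

Let $\lambda, \mu, \nu$ be as in Theorem~\ref{thm:main}. We give their
matroids disjoint ground sets, by placing $\alpha_\lambda$ on
$A \sqcup B$, $\alpha_\mu$ on $B^* \sqcup C$, and $\alpha_\nu$ on
$C^* \sqcup D$, where $B^*$ and $C^*$ are copies of $B$ and $C$. Consider
the pairings
\[
  P_B := \{\{b,b^*\} \mid b \in B\} \,, \qquad
  P_C := \{\{c,c^*\} \mid c \in C\} \,.
\]
Chains $(X,Y',Y,Z)$ for $\lambda, \mu$ correspond bijectively to bases
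\[
  I = \overline X \sqcup Y' \sqcup (\overline Y)^* \sqcup Z
\]
of $\alpha_\lambda \otimes \alpha_\mu$. The pair $\{b,b^*\}$ is disjoint
from $I$ if $b \in Y \setminus Y'$, is contained in $I$ if
$b \in Y' \setminus Y$, and is split otherwise. Hence
$d_{P_B}(I) = |Y \symdif Y'|$, and
\begin{equation}
\label{eq:dictionary}
  \alpha_{\lambda \bullet \mu} = (\alpha_\lambda \otimes \alpha_\mu)[P_B] \,,
  \qquad
  \totaltype\lambda\mu = d_{P_B}(\alpha_\lambda \otimes \alpha_\mu) \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By \eqref{eq:dictionary} and Proposition~\ref{prop:gluing},
$\alpha_{\lambda \bullet \mu}$ is a matroid. In particular
$\deg(\lambda \bullet \mu)$ is defined. If a minimal chain $(X,Y',Y,Z)$
has type $(k,l)$, then
$k-l = |Y|-|Y'| = (|Z| - \deg(\mu)) - (|X| + \deg(\lambda))$. Thus
\begin{equation}
\label{eq:type}
  k+l = \totaltype\lambda\mu \,, \qquad
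  k-l = \deg(\lambda \bullet \mu) - \deg(\lambda) - \deg(\mu) \,.
\end{equation}
These equations determine $(k,l)$, so the type is definite.

(ii) Let $\alpha = \alpha_\lambda \otimes \alpha_\mu \otimes \alpha_\nu$
and $P = P_B \sqcup P_C$. The pairs of $P_B$ avoid the third factor, so
\eqref{eq:dictionary} gives
$\alpha[P_B] = \alpha_{\lambda \bullet \mu} \otimes \alpha_\nu$ and
$d_{P_B}(\alpha) = \totaltype\lambda\mu$. Now glue $P_C$. By
\eqref{eq:stages} and \eqref{eq:dictionary},
\[
  \alpha[P] = \alpha_{(\lambda \bullet \mu) \bullet \nu} \,, \qquad
  d_P(\alpha) = \totaltype\lambda\mu
    + \totaltype{\lambda \bullet \mu}{\nu} \,.
\]
Gluing $P_C$ first and $P_B$ second, we find in the same way that
\[
  \alpha[P] = \alpha_{\lambda \bullet (\mu \bullet \nu)} \,, \qquad
  d_P(\alpha) = \totaltype\mu\nu
    + \totaltype{\lambda}{\mu \bullet \nu} \,.
\]
Comparing the two expressions for $\alpha[P]$ proves (ii).

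(iii) Let $(k,l)$ be either side of the claimed identity. By
\eqref{eq:type} and the last two displays, in both cases
\[
  k+l = d_P(\alpha) \,, \qquad
  k-l = \deg(\lambda \bullet \mu \bullet \nu)
    - \deg(\lambda) - \deg(\mu) - \deg(\nu) \,.
\]
Hence the two sides are equal.
\end{proof}

\begin{remark}
\label{rmk:union}
To compare with \cite{TN}, let $\alpha_\lambda$ and $\alpha_\mu$ share
the points of $B$. The union of the bases $\overline X \sqcup Y'$ and
$\overline Y \sqcup Z$ is largest when $|Y' \setminus Y|$ is least, and
has the most points in $B$ when $|Y \setminus Y'|$ is least. By the
matroid union theorem, the subsets of these unions are the independent
sets of a matroid $\alpha_\lambda \vee \alpha_\mu$. Extending a largest
independent subset of $B$ to a basis of this matroid gives a chain that
attains both minima. So the minimal chains are exactly those attaining
both, and $\alpha_{\lambda \bullet \mu}$ is the linking
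$(\alpha_\lambda \vee \alpha_\mu)/B$. This identification is not used in
any of our proofs.
\end{remark}

\section{Structure theorem}
\label{sec:structure}

For disjoint $K,L \subseteq B$, let $\theta^{K,L}$ be the relation on
$2^B$ that relates $Y'$ to $Y$ if and only if $Y \setminus Y' = K$ and
$Y' \setminus Y = L$.

\begin{theorem}[{\cite[Theorem 7.1]{Purbhoo}}]
Let $\lambda \in \Exch AB$, $\mu \in \Exch BC$, and
$(k,l) = \type\lambda\mu$. There are disjoint $K,L \subseteq B$, of sizes
$k$ and $l$, such that $\lambda \circ \theta^{K,L} \circ \mu$ is
non-empty. For every such choice,
\[
  \lambda \bullet \mu = \lambda \circ \theta^{K,L} \circ \mu \,.
\]
\end{theorem}

\begin{proof}
Any minimal chain supplies a choice of $K$ and $L$. Fix any such choice,
and call a chain \emph{good} if $Y \setminus Y' = K$ and
$Y' \setminus Y = L$. Good chains exist and are minimal, so
$\lambda \circ \theta^{K,L} \circ \mu \subseteq \lambda \bullet \mu$.

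For the reverse inclusion, let
$\alpha = \alpha_\lambda \otimes \alpha_\mu$, and write
$P_B = Q \sqcup R$, where $R$ consists of the pairs indexed by
$K \cup L$. The basis $J$ of a good chain splits every pair of $Q$. So
$d_Q(\alpha) = 0$, and \eqref{eq:stages} gives
$d_R(\alpha[Q]) = k+l = |R|$. In other words, no basis of $\alpha[Q]$
splits any $p \in R$. It follows that all bases of $\alpha[Q]$ agree on
$p$: if one contained $p$ and another were disjoint from $p$, an exchange
would produce a basis splitting $p$.

Hence every $Q$-optimal basis of $\alpha$ splits the pairs of $Q$ and
agrees with $J$ on the pairs of $R$, so its chain is good. Since
$\alpha_{\lambda \bullet \mu} = \alpha[Q][R]$, every basis of
$\alpha_{\lambda \bullet \mu}$ is the restriction of a $Q$-optimal basis,
and therefore comes from a good chain.
\end{proof}

\end{document}
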